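\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\newcommand{\bdy}{\partial}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\plex}[1]{\ensuremath{[{#1}]}}
\DeclareMathOperator{\ind}{ind}

\title{Almost normal surfaces of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In any triangulation, a surface of index $n$, with or without boundary, is isotopic to one that is normal apart from at most $n$ tubes and crossings of quadrilaterals. The bound is attained for every $n$.
\end{abstract}
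\maketitle

\section{Introduction}

Fix a compact, connected, orientable, irreducible 3-manifold $M$ whose boundary is incompressible or empty, and a triangulation $\TT$ of $M$, in which self-identifications are allowed. The letter $H$ stands for a properly embedded orientable surface, no component of which lies in a ball.

The isotopy classes of loops on $H$ that bound compressing disks are the vertices of a complex $\plex{\CC(H)}$, whose simplices are the collections that can be made disjoint. A $\bdy$-compressing disk is \emph{real} if its arc on $\bdy M$ is not parallel into $\bdy H$. Adding the arcs in which such disks meet $H$ gives a larger complex $\plex{\CC\BB^r(H)}$. The \emph{index} of $H$ is the least $n\ge0$, if there is one, for which some map $S^{n-1}\to\plex{\CC(H)}$ does not extend to a map $B^n\to\plex{\CC\BB^r(H)}$. For closed $H$ this is Bachman's topological index \cite{Ba}. Essential surfaces have index 0, and surfaces that are both strongly irreducible and $\bdy$-strongly irreducible have index 1.

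A system $\gamma$ of normal loops on a tetrahedron consists of vertex links and parallel longer loops. The longer loops together meet the edges of the three opposite pairs $a$, $b$ and $a+b$ times, where $0\le a\le b$ (see \cite{Th}, \cite[Section 4]{BaIII}). We call $(a,b)$ the \emph{type} of $\gamma$. These loops have the same normal arcs as $a$ quadrilaterals of one kind and $b$ of another, so we say that $\gamma$ has $ab$ \emph{crossings}. The \emph{standard piece} $\Sigma(\gamma)$ is formed by spanning $\gamma$ with disks and then, if $a\ge1$, tubing consecutive long disks together and adding trivial handles until that component has Euler characteristic $a+b-ab$. One crossing gives an octagon.

A \emph{gap} of a surface $S$ is a segment of an edge between consecutive points of $S$. A \emph{tube along a gap} is a thin tube running parallel to it. We say $S$ is \emph{almost normal of order $k$} if it meets the faces in normal arcs, and meets each tetrahedron $\Delta$ in a standard piece to which $e_\Delta$ tubes along gaps and $g_\Delta$ trivial handles have been added, with
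\[\sum_\Delta\,(a_\Delta b_\Delta+e_\Delta+2g_\Delta)=k.\]
Surfaces of order 0 are normal, and surfaces of order 1 are almost normal in the usual sense.

\begin{thm}\label{t:main}
If $H$ has index $n$, then $H$ is isotopic to an almost normal surface of order at most $n$, and of order exactly $1$ when $n=1$. For every $n$ there are $M$, $\TT$ and a connected $H$ of index $n$ for which no smaller order is possible.
\end{thm}

The case $n=0$ goes back to Haken \cite{Ha}. The case $n=1$ is due to Rubinstein \cite{Ru} and Stocking \cite{St} for closed surfaces and, with all $\bdy$-compressing disks in place of the real ones, to Bachman, Derby-Talbot and Sedgwick \cite{BDS} for surfaces with boundary. Johnson \cite{Jo} treated index 2 Heegaard surfaces. The closest earlier work is Bachman's series \cite{BaI,BaII,BaIII}, which asks whether every topologically minimal surface can be isotoped to a normal form. It defines a \emph{local index} for surfaces in a tetrahedron (see Section \ref{s:disks}), and reaches a surface whose local indices sum to at most $n$ by isotopies, $\bdy$-compressions and, when $n\ge3$, compressions \cite[Theorem 1.2]{BaI}. (The summary in \cite[Theorem 1.1]{BDS2} is phrased up to isotopy, but the theorem it rests on allows both surgeries.)

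Theorem \ref{t:main} keeps the isotopy class of $H$. It also uses fewer pieces. A component of local index $m$ was known to satisfy $a+b-1\le m$ and $1-\chi\le m$ \cite[Theorem 1.1]{BaIII}, and the disks were classified in \cite{BaII}. The sharp bound on the type turns out to be quadratic.

\begin{thm}\label{t:local}
Let $P$ be a surface in a tetrahedron, without closed components, whose boundary $\gamma$ is normal of type $(a,b)$.
\begin{enumerate}
\item If $P$ has local index $m$, then $P$ is $\Sigma(\gamma)$ with $e$ tubes added along gaps, where $ab+e\le m$.
\item If $P$ is obtained from $\Sigma(\gamma)$ by successively adding $e\ge0$ tubes along gaps, each joining two different components, then its local index is exactly $ab+e$.
\end{enumerate}
\end{thm}

In particular, a 12-gon tubed to itself has $ab+e=3$ and so cannot have local index 2. This was conjectured in \cite[Section 1]{BaIII}. We also remove the compressions from Bachman's theorem in its original form when $M$ is closed, and we show that only $\bdy$-compressions are needed when nothing is assumed about $\plex{\CC\BB^r(H)}$.

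\begin{thm}\label{t:sum}
Let $H$ have index $n$. Suppose that $M$ is closed and $H$ is connected, or that $H$ has no trivial handle. Then $H$ is isotopic to a surface that meets the faces in normal arcs and whose local indices sum to at most $n$.
\end{thm}

\begin{cor}\label{c:bdy}
If $\plex{\CC(H)}$ is not $(n-1)$-connected, then $H$ can be $\bdy$-compressed (discarding disks) and isotoped to a possibly empty almost normal surface of order at most $n$.
\end{cor}

These $\bdy$-compressions cannot be avoided (Example \ref{e:slopes}). We do not know whether the second sentence of Theorem \ref{t:sum} can be dropped, and we do not compute the local index of every piece that is tubed to itself.

The proof climbs through the skeleta, as in \cite{BDS} and \cite{BaI}. Section \ref{s:disks} collects facts about disk complexes and tubes. In Sections \ref{s:one} and \ref{s:two} topology may be lost along edges and faces. We show that only tubes along gaps and trivial handles are lost, and that the index drops by at least two for each. Section \ref{s:three} treats a single tetrahedron and restores what was lost. Section \ref{s:rest} proves the remaining statements.

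\section{Disk Complexes and Tubes}\label{s:disks}

For a complex $\Gamma$, let $\ind\Gamma$ be the least $m\ge0$ such that some map $S^{m-1}\to\Gamma$ does not extend over $B^m$. Thus $\ind\emptyset=0$, and we put $\ind\Gamma=\infty$ when $\Gamma$ is contractible. Joins satisfy $\ind(\Gamma*\Gamma')\ge\ind\Gamma+\ind\Gamma'$.

\begin{dfn}
Let $X$ be a 3-manifold and $R\subset\bdy X$ a union of disjoint rectangles. Let $S\subset X$ be a properly embedded surface whose boundary crosses each rectangle in horizontal arcs, called \emph{strands}. A \emph{curve} is a simple loop that bounds no disk in $S$, or a properly embedded arc with its ends on two different strands. A \emph{spanning disk} for a curve $\alpha$ is an embedded disk $D$ with $D\cap S=\alpha$, such that either $\bdy D=\alpha$, or $\bdy D=\alpha\cup\beta$ where $\beta=D\cap\bdy X$ is an arc in $R$. The vertices of the complex $\Gamma(S,R)$ are the isotopy classes of curves that have spanning disks. Its simplices are the collections that can be made disjoint.
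\end{dfn}

\begin{lem}\label{l:disks}
\begin{enumerate}
\item Let $D_1,\dots,D_k$ span curves $\alpha_1,\dots,\alpha_k$ in general position. Keeping $D_k$, and changing the other disks only away from $S$, we can arrange that $D_i\cap D_j=\emptyset$ whenever $\alpha_i\cap\alpha_j=\emptyset$.
\item Suppose $D$ would be a spanning disk for a curve $\alpha$, except that its interior crosses $S$ in loops bounding disks of $S$. Then $\alpha$ has a spanning disk.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume inductively that the conclusion holds for $i,j<k$. A component of $D_i\cap D_k$ that misses $\alpha_k$ is a loop or an arc with both ends in $R$, so it cuts off a subdisk of $D_k$ that misses $\alpha_k$. Choose such a subdisk $\delta$, innermost over all $i<k$, and replace the corresponding subdisk of $D_i$ by a parallel copy of $\delta$. A disk $D_j$ disjoint from $D_i$ misses the frontier of $\delta$, and hence, by our choice, all of $\delta$. So the inductive assumption persists while the number of such components falls.

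(2) Repeatedly surger $D$ along a disk of $S$ that is innermost among those bounded by the loops.
\end{proof}

Part (1) holds equally for $\bdy$-compressing disks, with $\bdy X$ in the role of $R$. The complexes of \cite{Ba,BDS,BaI,BaIII} have disks rather than curves as vertices. This does not affect homotopy types. By irreducibility a curve has at most one disk on each side, up to isotopy, so by (1) the map from disks to curves pulls each simplex back to a simplex.

\begin{lem}\label{l:cone}
Suppose $\Gamma(S,R)$ is not contractible.
\begin{enumerate}
\item Each loop of $\bdy S$ that bounds a disk in $\bdy X-R$ bounds a disk component of $S$. Deleting these components does not change $\Gamma(S,R)$.
\item No arc of $\bdy S$ outside $R$ cobounds a disk of $\overline{\bdy X-R}$ with a segment of a vertical side of a rectangle.
\end{enumerate}
\end{lem}

\begin{proof}
If the first assertion fails, take an innermost offending loop. Pushed into $S$, it is a curve with a spanning disk, by Lemma \ref{l:disks}(2). It can be made disjoint from every curve, so $\Gamma(S,R)$ is a cone. The second assertion of (1) also follows from Lemma \ref{l:disks}(2). If (2) fails, take an outermost offending arc, extend its ends slightly along their strands, and push it into $S$. This is a cone point for the same reasons.
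\end{proof}

Let $\Gamma$ be a full subcomplex of $\Gamma'$. For a simplex $\tau$ of $\Gamma'$ with no vertex in $\Gamma$, write $|\tau|$ for its number of vertices and $L_\tau$ for the part of its link that lies in $\Gamma$. Put $L_\emptyset=\Gamma$. Part (2) below is essentially \cite[Lemma 3.1]{BaI}.

\begin{lem}\label{l:filter}
\begin{enumerate}
\item If $\ind\Gamma'=m<\infty$, then $|\tau|+\ind L_\tau\le m$ for some $\tau$, possibly empty.
\item If a map $S^{m-1}\to\Gamma$ extends over $B^m$ in $\Gamma'$ but not in $\Gamma$, then $|\tau|-1+\ind L_\tau\le m$ for some $\tau\ne\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
We build $\Gamma'$ from $\Gamma$ by coning off the subcomplexes $\bdy\tau*L_\tau$, in order of increasing $|\tau|$. If $|\tau|-1+\ind L_\tau\ge k$ for all $\tau\neq\emptyset$, this amounts up to homotopy to attaching cells of dimension at least $k$. Take $k=m$ for (1) and $k=m+1$ for (2).
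\end{proof}

We apply this to $\Gamma(S,R)\subset\Gamma(S,R')$, where $R'$ has more rectangles. Let $S/\tau$ be the result of $\bdy$-compressing $S$ along disjoint spanning disks for $\tau$. It is $S$ cut along the arcs of $\tau$, and $S$ is recovered from it by attaching bands close to $R'-R$. With Lemma \ref{l:disks}(1), this gives
\[L_\tau=\Gamma(S/\tau,R).\]

From now on $X$ is the handlebody $\overline{M-N(\TT^1)}$, and $S^\circ=S\cap X$ for a surface $S$ transverse to $\TT^1$. Each tetrahedron contributes six rectangles to $\bdy X$, one along each edge, which we shrink slightly off $\TT^2$. Let $R$ be their union and $R_\bdy$ the union of those along edges in $\bdy M$. For a surface $S\subset M$, and a surface $P$ in a tetrahedron $\Delta$, we write
\begin{gather*}
\plex{\CC\BB(S,\TT^1)}=\Gamma(S^\circ,R_\bdy),\qquad \plex{\CC\EE(S,\TT^1)}=\Gamma(S^\circ,R),\\
\plex{\CC\EE(P)}=\Gamma(P^\circ,R\cap\Delta).
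\end{gather*}
The last complex is formed in the truncated tetrahedron. The \emph{local index} of $P$ is $\ind\plex{\CC\EE(P)}$, when this is finite.

We turn to tubes. A \emph{trivial handle} is added by taking the connected sum with an unknotted torus in a small ball. It can be slid anywhere on its component.

\begin{dfn}
Let $\gamma$ be a system of loops on the boundary of a ball $B$, and $\DD(\gamma)$ the system of disjoint disks it bounds in $B$. A \emph{chord} is an arc in $\bdy B$ meeting $\gamma$ exactly in its ends. A \emph{tube along} a chord follows a copy of it pushed slightly into $B$. A surface is \emph{unknotted} if it is obtained from $\DD(\gamma)$ by adding tubes along disjoint chords and trivial handles.

For a set $\tau$ of disjoint chords, let $\gamma/\tau$ be the result of surgering $\gamma$ along them. Let $P(\gamma,\tau)$ be the surface bounded by $\gamma$ that is obtained from $\DD(\gamma/\tau)$ by attaching the bands dual to $\tau$. It is the surface that $\bdy$-compresses along $\tau$ to disks.
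\end{dfn}

\begin{lem}\label{l:tubes}
Let $\beta$ be a chord disjoint from $\tau$.
\begin{enumerate}
\item If $\beta$ joins different loops of $\gamma/\tau$, then $P(\gamma,\tau\cup\beta)$ is $P(\gamma,\tau)$ with a tube along $\beta$.
\item Otherwise $P(\gamma,\tau\cup\beta)=P(\gamma,\tau)$, and a tube along $\beta$ is a trivial handle on this surface.
\item Regard the chords of an unknotted surface as edges of a graph whose vertices are the loops of $\gamma$. The tubes outside any maximal forest can be exchanged for trivial handles.
\end{enumerate}
In particular, every $P(\gamma,\tau)$ is unknotted.
\end{lem}

\begin{proof}
The bands dual to $\tau$ can be attached in a collar of $\bdy B$, away from $\beta$. So for (1) and (2) we may assume $\tau=\emptyset$. Two disks tubed along $\beta$ $\bdy$-compress along $\beta$ to one disk, which proves (1). If both ends of $\beta$ are on one disk, then $\beta$ and an arc of that disk bound a disk $E$ in a complementary ball of $\DD(\gamma)$. Surgery along $E$ leaves a system of disks. Also $E$ gives a compressing disk for the tubed surface that meets the meridian disk of the tube in a single point. This proves (2).

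Let $\tau$ be a maximal forest. By (1), tubing $\DD(\gamma)$ along $\tau$ gives $P(\gamma,\tau)$, and the loops of $\gamma/\tau$ correspond to the trees. So (2) applies to each remaining chord. Its disk $E$ meets $\bdy B$ only in that chord, and therefore misses the other remaining tubes if they are close enough to $\bdy B$. We can thus exchange them one at a time.
\end{proof}

If a loop of $\gamma$ bounds a disk $\delta\subset\bdy B$ containing no other loop, we \emph{cap} it by attaching $\delta$ to the surface and pushing it into $B$.

\begin{lem}\label{l:cap}
Capping a loop of an unknotted surface, and deleting a closed component if one appears, gives an unknotted surface. Its chords can be taken near the union of $\delta$ and the old chords.
\end{lem}

\begin{proof}
Assume the chords form a forest. If none ends on $\bdy\delta$, that component becomes closed. Otherwise choose a chord $\beta$ ending there. Slide the feet of the other tubes at $\bdy\delta$, nearest first, around $\bdy\delta$ and over the tube along $\beta$. They remain tubes along disjoint chords. Capping now turns the tube along $\beta$ into a finger, which retracts.
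\end{proof}

The next three sections prove the following implications.
\[\begin{array}{cl}
H\text{ has index }n&\\
\Downarrow&\text{Proposition \ref{p:one}}\\
\ind\plex{\CC\EE(S,\TT^1)}+\chi(S)-\chi(H)\le n&\\
\Downarrow&\text{Proposition \ref{p:two}}\\
\sum_\Delta\ind\plex{\CC\EE(S'\cap\Delta)}+\chi(S')-\chi(H)\le n&\\
\Downarrow&\text{Proposition \ref{p:three}}\\
H\text{ is isotopic to a surface of order at most }n.&
\end{array}\]

\section{The 1-skeleton: the index of $H$ bounds $\ind\plex{\CC\EE(S,\TT^1)}$}\label{s:one}

Let $H$ have index $n$. Then $\plex{\CC(H)}$ is not contractible, so $\bdy H$ is essential in $\bdy M$ by Lemma \ref{l:cone}(1). Isotope $H$ to be transverse to $\TT^1$ with $|\bdy H\cap\TT^1|$ minimal. Then $\bdy H$ is normal. It will not move again.

\begin{dfn}
A surface $S$ transverse to $\TT^1$ is a \emph{reduction} of $H$ if $H$ is isotopic, relative to its boundary, to a surface obtained from $S$ by adding tubes along gaps and trivial handles.
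\end{dfn}

The total number of tubes and handles is $\frac12(\chi(S)-\chi(H))$. The tubes can be slid freely around their edges, and we keep them inside $N(\TT^1)$ until further notice. A component of $S$ that misses $\TT^1$ carries no tubes, so it does not lie in a ball.

\begin{pro}\label{p:one}
$H$ has a reduction $S$ with
\[\ind\plex{\CC\EE(S,\TT^1)}+\chi(S)-\chi(H)\le n.\]
\end{pro}

We first find a position of $H$ in which $\ind\plex{\CC\BB(H,\TT^1)}\le n$. This is a thin position argument, parallel to \cite[Section 4]{BaI}. We assemble the compressing sequences of \cite{BDS} into a single space, and we borrow the terms honest and dishonest from there.

Deleting a thin neighborhood of the boundary edges does not change the pair $(M,H)$ up to homeomorphism. We do so through Lemma \ref{l:thick}, so that $R_\bdy\subset\bdy M$, and we write $G$ for what remains of $\TT^1$.

\begin{dfn}
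Consider embeddings $f\colon H\to M$ that are transverse to $G$ and isotopic to the inclusion relative to $\bdy H$. The points of $Z_f=f^{-1}(G)$ are \emph{marked}. A \emph{state} is such an embedding, up to isotopy through such embeddings with the same marked points. Its complex $\Gamma(f)$ is $\plex{\CC\BB(f(H),\TT^1)}$, with the vertices regarded as curves in $H-Z_f$. A vertex is \emph{dishonest} if it is a loop bounding a disk in $H$, and \emph{honest} otherwise.
\end{dfn}

\begin{lem}
Forgetting the marked points defines a simplicial map $\pi$ from the honest part of $\Gamma(f)$ to $\plex{\CC\BB^r(H)}$.
\end{lem}

\begin{proof}
Only arcs need checking. A spanning disk for an arc $\alpha$ meets $\bdy M$ along a gap $\beta$. Suppose $\beta$ and an arc of $\bdy H$ bound a disk in $\bdy M$. Its interior misses $\bdy H$, which is essential. Sliding $\bdy H$ across the disk and past $\beta$ lowers $|\bdy H\cap\TT^1|$, so there is no such disk. As $\bdy M$ is incompressible, it also follows that $\alpha$ is essential in $H$.
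\end{proof}

A dishonest vertex $c$ bounds a unique disk $E_c\subset H$. Let $f/c$ agree with $f$ outside $E_c$ and take $E_c$ to a spanning disk for $c$.

\begin{lem}\label{l:commute}
$f/c$ is a well-defined state with fewer marked points than $f$. Forgetting the marked points in $E_c$ makes each vertex in the star of $c$ either a trivial loop or a vertex of $\Gamma(f/c)$. If $c'$ is dishonest and adjacent to $c$, then $(f/c')/c=(f/c)/c'$ when $E_c\cap E_{c'}=\emptyset$, and $(f/c')/c=f/c$ when $E_{c'}\subset E_c$.
\end{lem}

\begin{proof}
The spanning disk and $f(E_c)$ bound a ball. Its interior misses $f(H)$, since no component of $H$ lies in a ball. So $f/c$ is isotopic to $f$.

A sphere in the complement of $G\cup f(H-E_c)$ bounds a ball in $M-G$. If this ball contained a component of $f(H-E_c)$, then surgering $f(E_c)$ off the sphere would isotope a component of $H$ into it. Hence this complement is irreducible, and any two spanning disks for $c$ are isotopic in it. So $f/c$ is well defined. The other statements follow by choosing disjoint spanning disks, as in Lemma \ref{l:disks}(1).
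\end{proof}

For a complex $\Gamma$, let $C(\Gamma)$ be the cube complex of functions $u$ from the vertices to $[0,1]$ whose support is a simplex or empty. It is the cone on its \emph{base} $\{\max u=1\}$, which we identify with $\Gamma$ by rescaling. Forgetting marked points pushes such functions forward: a vertex receives the largest weight among its preimages, and the weights of loops that become trivial are dropped. We write $c_*u$ and $\pi_*u$ for the results.

Let $Y_{-1}=\plex{\CC\BB^r(H)}$. Form $Y_w$ from $Y_{w-1}$ by attaching $C(\Gamma(f))$ along its base, for every state $f$ with $w$ marked points, by these rules:
\begin{itemize}
\item if an honest vertex has weight 1, identify $u$ with $\pi_*u\in Y_{-1}$;
\item if a dishonest vertex $c$ has weight 1, identify $u$ with the point $c_*u$ of $C(\Gamma(f/c))$.
\end{itemize}
When several vertices have weight 1, the rules agree. This follows from Lemma \ref{l:commute} and the identifications already made in $Y_{w-1}$, because the order in which points are forgotten is immaterial. Let $Y=\bigcup Y_w$.

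\begin{lem}\label{l:null}
Every map $\iota\colon S^{n-1}\to\plex{\CC(H)}$ extends to a map $B^n\to Y$.
\end{lem}

\begin{proof}
Make $\iota$ simplicial on a triangulation $K$ of the sphere. By Lemma \ref{l:disks}(1), choose a compressing disk $D_v$ for each vertex $v$ of $K$, with boundary $\alpha_v$ representing $\iota(v)$, so that adjacent vertices have disjoint disks. Join the points of $D_v\cap G$ to $\alpha_v$ by disjoint arcs in $D_v$. Push a finger of $H$ along each arc, just past its end. Each finger carries two new marked points.

For a simplex $\sigma$ of $K$, possibly empty, let $f_\sigma$ be the state with the fingers of all $v\in\sigma$. For $v\in\sigma$, the loop $\alpha_v$ now bounds what is left of $D_v$, so it is an honest vertex of $\Gamma(f_\sigma)$. The loops around the bases of the fingers of $v$ are dishonest vertices, and compressing all of them gives $f_{\sigma-v}$.

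Send a point $s\in C(K)$ supported in $\sigma$ to the following point of $C(\Gamma(f_\sigma))$. For $v\in\sigma$, give $\alpha_v$ the weight $\max(2s_v-1,0)$, and give each finger loop of $v$ the weight $\max(1-2s_v,0)$. (If two loops are isotopic, use the larger weight.) Loops with positive weight are disjoint. By the second rule, the definitions for $\sigma$ and $\sigma-v$ agree where $s_v=0$. So we have a map $C(K)\to Y$. By the first rule it takes each simplex $\sigma$ of the base into $\iota(\sigma)$. Its restriction to the base is therefore homotopic to $\iota$.
\end{proof}

\begin{lem}\label{l:thick}
Some state $f$ has $\ind\Gamma(f)\le n$.
\end{lem}

\begin{proof}
Otherwise $Y$ is built from $Y_{-1}$ by attaching cones on $(n-1)$-connected complexes, so the pair $(Y,Y_{-1})$ is $n$-connected. The extensions of Lemma \ref{l:null} can then be pushed into $\plex{\CC\BB^r(H)}$, contrary to the definition of $n$.
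\end{proof}

Next we pass from $\plex{\CC\BB(S,\TT^1)}$ to $\plex{\CC\EE(S,\TT^1)}$, using the notation of Lemma \ref{l:filter} for this pair. The surgery below is the one used in \cite{BaI}. What we add is a description of how to undo it.

\begin{lem}\label{l:edge}
Let $S$ be a reduction of $H$, and let $\tau\ne\emptyset$ have $L_\tau$ not contractible. Let $d$ be the number of loops of $\bdy(S^\circ/\tau)$ that are inessential in the annuli $A_e=X\cap N(e)$ around the interior edges. Then $H$ has a reduction $S_1$, meeting $\TT^1$ in fewer points than $S$, with
\[\plex{\CC\BB(S_1,\TT^1)}\cong L_\tau\quad\text{and}\quad\chi(S_1)\le\chi(S)+|\tau|-2-d.\]
\end{lem}

\begin{proof}
By Lemma \ref{l:cone}(1), the $d$ inessential loops bound disk components of $S^\circ/\tau$. Delete these, straighten the remaining loops on each $A_e$, and fill them with meridian disks of $N(e)$. This gives a surface $S_1$ with the stated complex.

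Suppose $S$ meets $e$ in $k$ points and a spanning disk of $\tau$ meets $A_e$ in an arc $\beta$. There is an arc across $A_e$ that runs along $\beta$, misses the other spanning disks, and crosses each of the $k$ circles once. After the surgery it crosses only $k-2$ times. Hence $S_1$ meets $\TT^1$ at least two fewer times than $S$. Since $\chi(S_1^\circ)=\chi(S^\circ)+|\tau|-d$, the inequality follows.

To see that $S_1$ is a reduction, position $H$ as $S$ with its tubes and handles. Put the tubes in $N(e)$ along chords of $A_e$ that miss the spanning disks. Now isotope $H$ across the spanning disks, pushing one band into $N(\TT^1)$ for each. Apart from trivial handles, $H$ now meets $X$ in $S^\circ/\tau$. It meets the ball $N(e)$ in meridian disks with bands and tubes attached along disjoint chords. This surface is unknotted, by Lemma \ref{l:tubes}.

The $d$ disks are parallel into the annuli, because $X$ is irreducible and no closed component of $S^\circ$ lies in a ball. Push them into $N(\TT^1)$, innermost first. This caps their boundaries, and creates no closed component in any $N(e)$, since that would be a component of $H$ in a ball. By Lemma \ref{l:cap}, $H\cap N(e)$ is unknotted, and its boundary now consists of meridians. By Lemma \ref{l:tubes}(3) it consists of meridian disks, trivial handles, and at most one tube between each two consecutive disks. Such a tube follows an arc across the annulus between them, so it can be slid to a tube along a gap of $S_1$.
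\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
By Lemma \ref{l:thick} there are reductions $S$ for which $m=\ind\plex{\CC\BB(S,\TT^1)}$ satisfies $m+\chi(S)-\chi(H)\le n$. Choose one meeting $\TT^1$ as few times as possible. If $\ind\plex{\CC\EE(S,\TT^1)}>m$, then Lemma \ref{l:filter}(2) gives $\tau\ne\emptyset$ with $\ind L_\tau\le m-|\tau|+1$. The reduction $S_1$ of Lemma \ref{l:edge} then satisfies the same inequality as $S$, contradicting our choice.
\end{proof}

\section{The 2-skeleton: $\ind\plex{\CC\EE(S,\TT^1)}$ bounds the local indices}\label{s:two}

\begin{pro}\label{p:two}
Let $S$ be a reduction of $H$ with $\ind\plex{\CC\EE(S,\TT^1)}=m<\infty$. Then $S$ is isotopic, relative to $N(\TT^1)\cup\bdy M$, to the result of adding tubes along gaps and trivial handles to a surface $S'$ that meets the faces in normal arcs and satisfies
\[\sum_\Delta\ind\plex{\CC\EE(S'\cap\Delta)}+\chi(S')-\chi(S)\le m.\]
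In particular, $S'$ is a reduction of $H$.
\end{pro}

The proof takes three lemmas. We work in $X$ and write $S$ for $S^\circ$. Let $F$ be the union of the disks in which the interior faces meet $X$. For any position of $S$, let $\Gamma_F\subset\Gamma(S,R)$ be the full subcomplex on the curves that can be isotoped in $S$ to miss $F$. The first lemma adapts the argument of \cite[Theorem 3.2]{Ba}.

\begin{lem}\label{l:tangent}
$S$ can be isotoped, relative to $\bdy X$, so that it is transverse to $F$ except at $p$ nondegenerate tangencies, and $\ind\Gamma_F+p\le m$.
\end{lem}

\begin{proof}
Start with $S$ transverse to $F$. Let $\iota\colon K\to\Gamma(S,R)$ be a simplicial map of an $(m-1)$-sphere that does not extend over the ball. Choose curves $\alpha_v$ and spanning disks $D_v$ for the vertices of $K$, disjoint for adjacent vertices. Choose isotopies $\phi_v^t$ of $X$, for $0\le t\le1$, that fix $\bdy X$ and shrink $D_v$ off $F$. This is possible because $D_v\cap\bdy X$ misses $F$. We take the supports to be disjoint for adjacent vertices. Generically, $\phi_v^t(S)$ is transverse to $F$ except at finitely many times in $(0,1)$, at each of which it has one nondegenerate tangency. Choose $c_v<1$ so that $\phi_v^t(\alpha_v)$ misses $F$ for $t>c_v$.

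For $s$ in the $m$-ball $C(K)$, let $S_s$ be the image of $S$ under the product of the commuting maps $\phi_v^{s_v}$. Subdivide the coordinate $s_v$ at $c_v$ and at the times of tangency. On an open cell $q$ of this subdivision, $S_s$ has at most $m-\dim q$ tangencies. Its complex $\Gamma_F$, pulled back to $S$, is a fixed subcomplex $\Gamma_q$. If $q$ is a face of $q'$ then $\Gamma_q\subset\Gamma_{q'}$, because missing $F$ is an open condition.

For a cell $q$ of the base, let $\sigma_q$ be the nonempty simplex of those $v$ with $s_v>c_v$ on $q$. These simplices also increase with $q$, and $\iota(\sigma_q)\subset\Gamma_q$. So we can map the base to $\Gamma(S,R)$ with each $q$ going into $\iota(\sigma_q)$. This map takes each simplex $\sigma$ of $K$ into $\iota(\sigma)$, so it is homotopic to $\iota$. If $\ind\Gamma_q>\dim q$ for all $q$, we could extend it cell by cell over $C(K)$, sending $q$ into $\Gamma_q$. Hence $\ind\Gamma_q\le\dim q$ for some $q$, and any $S_s$ with $s\in q$ will do.
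\end{proof}

Thicken $F$ to a union of \emph{slabs} $W=F\times[-\epsilon,\epsilon]$, disjoint from $R$, in which the height on $S$ has only these $p$ critical points. Let $F_\pm=F\times\{\pm\epsilon\}$. A curve that misses $F$ can be pushed off $W$. We identify the components of $\overline{X-W}$ with the truncated tetrahedra.

\begin{lem}\label{l:join}
After surgering $S$ along the loops of $S\cap F_\pm$ and discarding spheres, we obtain an isotopic surface $\widetilde S$ that meets $F_\pm$ in normal arcs. Moreover, $\Gamma_F$ is the join of the complexes $\plex{\CC\EE(\widetilde S\cap\Delta)}$.
\end{lem}

\begin{proof}
Suppose some loop of $S\cap F_\pm$ bounds no disk in $S$, and take one that is innermost in $F_\pm$. By Lemma \ref{l:disks}(2) it is a vertex of $\Gamma_F$, and it is a cone point. This is impossible, since $\ind\Gamma_F$ is finite. An outermost non-normal arc, pushed into the adjacent tetrahedron, would then be a cone point in the same way. So the arcs are normal and the loops bound disks in $S$.

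Surger along the loops, innermost first. Each surgery splits off a sphere and preserves the isotopy class, because $X$ is irreducible and no closed component of $S$ lies in a ball. Only disks of $S$ are replaced, so the curves that can be isotoped off $W$ are the same for $S$ and $\widetilde S$.

The surfaces $\widetilde S\cap\Delta$ are cut from $\widetilde S$ by properly embedded arcs. Hence triviality, isotopy and disjointness of their curves mean the same there as in $\widetilde S$. A spanning disk in $X$ for such a curve meets $F_\pm$ only in loops. These can be removed, since the components of $F_\pm-\widetilde S$ are disks. So the curve has a spanning disk in $\Delta$.
\end{proof}

Normal arcs are determined by their ends, so $\widetilde S$ has the same arcs on both faces of each slab. Let $S'$ be obtained by replacing $\widetilde S\cap W$ with the products of these arcs with $[-\epsilon,\epsilon]$.

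\begin{lem}\label{l:slab}
$\widetilde S$ is obtained from $S'$ by adding tubes along gaps and trivial handles, and $\chi(S')-\chi(\widetilde S)\le p$.
\end{lem}

\begin{proof}
Read $\widetilde S\cap W$ from the bottom up. It starts with one disk for each normal arc, each capped loop of $F_-$, and each local minimum. The saddles all lie at one height, so they attach at most $p$ bands along disjoint chords in the top face. Finally the loops in the top face are capped, and closed components are deleted. This gives the inequality.

By Lemmas \ref{l:tubes} and \ref{l:cap}, the surface in each slab is unknotted, with chords that lie in the top face and form a forest. Each chord thus joins two different normal arcs across a complementary disk of the face. Two such arcs contain the ends of a gap, and the chord can be slid to that gap.
\end{proof}

Lemmas \ref{l:tangent} and \ref{l:join} bound the sum of the local indices of $S'$ by $m-p$. With Lemma \ref{l:slab}, this proves Proposition \ref{p:two}.

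\section{The 3-skeleton: the local indices bound the order}\label{s:three}

\begin{pro}\label{p:three}
Let $S'$ be a reduction of $H$ that meets the faces in normal arcs, with
\begin{equation}\label{e:budget}
\sum_\Delta\ind\plex{\CC\EE(S'\cap\Delta)}+\chi(S')-\chi(H)\le n.
\end{equation}
Then $H$ is isotopic to an almost normal surface of order at most $n$.
\end{pro}

This will follow from Theorem \ref{t:local}. The count $ab$ was suggested by the evaluation of the tetrahedral network of Jones--Wenzl projectors \cite{KL}, with chords in the role of Temperley--Lieb generators. The proof does not use that theory.

Let $\gamma$ have type $(a,b)$. Number the vertices of $\Delta$ so that the long loops meet the edges $12$ and $34$ in $a+b$ points, and the edges $13$ and $24$ in $a$ points. Let $t_i$ be the number of links of vertex $i$ in $\gamma$, and let $t=\sum t_i$. Write $l$ and $l'$ for the rectangles along $12$ and $34$. Draw $l$ with the face $123$ on its left and $124$ on its right. The strands cut $l$ into \emph{rows}, which we number $0,1,2,\dots$ from vertex 1. Put $z=t_1+a$. The central region of the face $123$ meets $l$ in row $z$, and that of $124$ meets $l$ in row $z+b-a$.

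Disjoint chords across the rows of $l$ can be made vertical by straightening one row at a time. They are determined up to isotopy by the order of their ends along the strands.

\begin{dfn}
The \emph{grid} $\tau_0$ consists of $ab$ vertical chords of $l$, indexed by $1\le r\le a$ and $1\le s\le b$. The chord $(r,s)$ crosses row $z+s-r$ at horizontal position $r+s$.
\end{dfn}

\begin{lem}\label{l:grid}
$\gamma/\tau_0$ has $t+a+b$ loops, each meeting every rectangle in at most one arc, and $P(\gamma,\tau_0)=\Sigma(\gamma)$.
\end{lem}

\begin{proof}
Assume $a\ge1$, as otherwise there is nothing to prove. The grid has $a+b-1$ columns, and the chords of neighboring columns lie in alternate rows. So surgery turns the long strands into $a+b$ zigzags, which the columns separate from one another. A zigzag visits consecutive strands in order, once each, turning along a chord between each strand and the next.

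The first $a$ zigzags have both ends on the left, nested about row $z$. They close up to $a$ loops around vertex 3. The last $a$ likewise close up around vertex 4. The other $b-a$ cross $l$ and close up through the edges $14$, $34$ and $23$. This proves the first claim.

Hence $\chi(P(\gamma,\tau_0))=t+a+b-ab$. Every row between long strands contains a chord, so the long loops lie on one component. Lemma \ref{l:tubes} now identifies $P(\gamma,\tau_0)$ with $\Sigma(\gamma)$.
\end{proof}

Let $P$ be as in Theorem \ref{t:local}. We apply Lemma \ref{l:filter} to the pair $\Gamma(P,l')\subset\plex{\CC\EE(P)}$, and use the same letter for a simplex of arcs and for the chords of its spanning disks.

\begin{lem}\label{l:contains}
If $L_\tau=\Gamma(P/\tau,l')$ is not contractible, then $\tau$ contains a set of chords isotopic to the grid.
\end{lem}

\begin{proof}
Again assume $a\ge1$. The complement of $l'$ in the boundary sphere is a disk. By Lemma \ref{l:cone}(2), each of the $t_3+t_4+a+b$ arcs of $\gamma/\tau$ in this disk joins the two vertical sides of $l'$. So each must cross any path in the disk from vertex 3 to vertex 4. Such a path can reach the left end of row $z$ through the face $123$ with $t_3$ crossings. It can leave from the right end of row $z+b-a$ through the face $124$ with $t_4$ crossings. Thus every path in $l$ between these two row ends crosses $\gamma/\tau$ at least $a+b$ times.

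Put the chords of $\tau$ in $l$ at distinct horizontal positions, and sweep from left to right. We maintain a function $\rho$ such that row $i$, at the current position, can be reached from the left end of row $z$ with $\rho(i)$ crossings. Initially $\rho(i)=|i-z|$. Surgery along a chord in row $i$ does not obstruct the other rows. So on passing it we need only replace $\rho(i)$ with
\[1+\min\{\rho(i-1),\rho(i+1)\}.\]
Neighboring values of $\rho$ always differ by one. The replacement raises $\rho(i)$ by two if $i$ is a local minimum, and changes nothing otherwise.

For $r,s\ge1$, say that a chord \emph{fills} $(r,s)$ if it raises $\rho(z+s-r)$ from $r+s-2$ to $r+s$. At that moment both neighboring values are $r+s-1$. So $(r-1,s)$ was filled earlier if $r>1$, and $(r,s-1)$ was filled earlier if $s>1$. The value $\rho(z+b-a)$ starts at $b-a$ and, by the first paragraph, ends at $a+b$ or more. Hence $(a,b)$ is filled, and so is every $(r,s)$ with $r\le a$ and $s\le b$. Two of these pairs that lie in equal or adjacent rows are comparable coordinatewise. Their chords therefore occur in the same order as in the grid.
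\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}(1)]
Lemma \ref{l:filter}(1) gives $\tau_1$ with $|\tau_1|+\ind\Gamma(P/\tau_1,l')\le m$. By Lemma \ref{l:contains}, $\tau_1$ contains the grid. Apply Lemma \ref{l:filter}(1) again, to $\Gamma(P/\tau_1,\emptyset)\subset\Gamma(P/\tau_1,l')$. This enlarges $\tau_1$ to a set $\tau$ of at most $m$ chords along gaps for which $\Gamma(P/\tau,\emptyset)$ is not contractible. By Lemma \ref{l:cone}(1), $P/\tau$ consists of disks (compare \cite[Theorem 3.2]{BaIII}). So $P=P(\gamma,\tau)$. Starting from $P(\gamma,\tau_0)=\Sigma(\gamma)$, add the other chords one at a time. There are at most $m-ab$ of them, and by Lemma \ref{l:tubes} each adds a tube or does nothing.
\end{proof}

The second part needs two lemmas about homology.

\begin{lem}\label{l:standard}
$\widetilde H_{ab-1}\plex{\CC\EE(\Sigma(\gamma))}\ne0$.
\end{lem}

\begin{proof}
If $a=0$ the complex is empty, so let $a\ge1$ and $P=\Sigma(\gamma)$. By Lemma \ref{l:grid}, $P$ has disjoint spanning disks along the grid. Their arcs are distinct vertices, since no loop of $\gamma/\tau_0$ lies inside $l$.

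Now let $\sigma$ be any simplex whose chords form the grid. The Euler characteristic of $P/\sigma$ equals its number of boundary loops, so it consists of disks. A vertex disjoint from $\sigma$ lies in one of them. By Lemma \ref{l:grid} it must be an arc joining consecutive strands of one zigzag. It is then parallel to the arc of $\sigma$ at the turn between them. So $\sigma$ is a maximal simplex.

By Lemma \ref{l:contains}, these simplices are the only $\tau$ for which $L_\tau$ is not contractible. In particular $L_\emptyset$ is contractible. The construction in the proof of Lemma \ref{l:filter} now shows that $\plex{\CC\EE(P)}$ is homotopy equivalent to a wedge of $(ab-1)$-spheres, one for each $\sigma$.
\end{proof}

The next proof uses a retraction of the kind found in \cite{BJ} and \cite{Le}.

\begin{lem}\label{l:suspend}
Let $P'$ be obtained from $P$ by adding a tube along a gap that joins different components. If $\widetilde H_{k-1}\plex{\CC\EE(P)}\ne0$, then $\widetilde H_{k}\plex{\CC\EE(P')}\ne0$.
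\end{lem}

\begin{proof}
Let $\mu$ be the meridian of the tube. Let $\eta$ be the arc along the tube that is parallel to the gap. Both are vertices of $\plex{\CC\EE(P')}$, and $\mu$ separates the ends of $\eta$. Define a simplicial map from $\plex{\CC\EE(P')}$ to the suspension of $\plex{\CC\EE(P)}$ as follows. Send $\mu$ to one pole, and every other vertex not adjacent to $\mu$ to the opposite pole. Any remaining curve survives when the tube is compressed. It does not become trivial, because the feet of the tube are on different components, and it has a spanning disk by Lemma \ref{l:disks}(1). Send it to this vertex of $\plex{\CC\EE(P)}$.

A nontrivial cycle of $\plex{\CC\EE(P)}$ involves finitely many spanning disks. Place the tube close to a chord that misses them all. The cycle then lifts to the links of both $\mu$ and $\eta$. The suspension of the lift maps to the suspension of the cycle, so it is nontrivial.
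\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}(2)]
The two lemmas give $\widetilde H_{ab+e-1}\plex{\CC\EE(P)}\ne0$, so the local index is at most $ab+e$. As $\chi(P)$ determines $e$, part (1) gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:three}]
No component of a reduction lies inside a tetrahedron. So by Theorem \ref{t:local}(1), $S'$ is almost normal, of order at most the sum of its local indices. Put back the $\frac12(\chi(S')-\chi(H))$ tubes and handles, each inside a tetrahedron. Each raises the order by at most two.
\end{proof}

Propositions \ref{p:one}, \ref{p:two} and \ref{p:three} together prove the upper bound in Theorem \ref{t:main}.

\section{Index one, local indices, and sharpness}\label{s:rest}

When $n=1$ we must still exclude order 0. As in \cite{BDS}, the point is that the two disks of a canceling pair lead to the same surface.

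\begin{pro}
A surface $H$ of index $1$ is isotopic to an almost normal surface of order $1$.
\end{pro}

\begin{proof}
Suppose not, and let $S=f(H)$ for a state $f$. We claim $\plex{\CC\EE(S,\TT^1)}$ is connected or empty. Otherwise apply Proposition \ref{p:two} with $m=1$. No tubes or handles can occur, so by Theorem \ref{t:local}(1), $S$ is isotopic relative to $\TT^1$ to a surface of order at most 1, hence to a normal surface. But the complex of a normal surface is empty. Indeed, take a vertex meeting $\TT^2$ minimally. It cannot lie in one normal disk. So its spanning disk, once loops of intersection are removed, has an outermost subdisk in a tetrahedron that misses $R$. This subdisk meets a normal disk in an arc with both ends on the same normal arc, contradicting minimality.

Call two states \emph{equivalent} if they are isotopic, relative to the boundary, through embeddings transverse to $G$. The marked points may now move. Enlarge each $Y_w$ to $Y_w'$ by joining the cone points of equivalent states with edges.

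Consider the pair $\Gamma(f)\subset\plex{\CC\EE(S,\TT^1)}$. For an arc $\alpha$ along an interior edge, $L_\alpha$ is a cone. Its apex is the dishonest loop $c_\alpha$ that encircles $\alpha$ and its two marked points. So in the construction of Lemma \ref{l:filter}, components of $\Gamma(f)$ become joined only through pairs $\tau=\{\alpha,\alpha'\}$ with $L_\tau=\emptyset$. For such a pair, Lemma \ref{l:edge} gives $d=0$, because $\chi(S_1)\ge\chi(H)=\chi(S)$. This forces the two chords to lie along adjacent gaps. Near the two disks the edge is then a zigzag crossing $S$ three times, and either compression straightens it. Hence $f/c_\alpha$ and $f/c_{\alpha'}$ are equivalent.

By the claim, the cone of a state with $w$ marked points is therefore attached to at most one component of $Y'_{w-1}$. Equivalent states are attached to the same component, since corresponding vertices lead to equivalent states or to the same vertex of $Y_{-1}$. So distinct components of $Y_{-1}$ stay distinct in every $Y'_w$. As $H$ has index 1, this contradicts Lemma \ref{l:null}.
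\end{proof}

For Theorem \ref{t:sum} we must put the tubes back without making a local complex contractible.

\begin{lem}\label{l:raise}
Let $P$ be as in Theorem \ref{t:local}, of local index $m$. Adding a tube along a gap that joins different components gives a surface of local index at most $m+1$.
\end{lem}

\begin{proof}
By Lemma \ref{l:suspend} it suffices to show that $\widetilde H_{m-1}\plex{\CC\EE(P)}\ne0$. For $m\le1$ this is immediate, and for $m\ge3$ it is the Hurewicz theorem. If $m=2$, then $P=P(\gamma,\tau)$, where $\tau$ contains the grid and $|\tau|\le2$. By Lemma \ref{l:tubes}, either $P$ is as in Theorem \ref{t:local}(2), whose proof gives the homology class, or $P$ consists of triangles and an octagon tubed to itself.

In the last case consider the pair $\Gamma(P,\emptyset)\subset\plex{\CC\EE(P)}$. If $L_\sigma$ is not contractible, then $P/\sigma$ consists of disks, so $L_\sigma=\emptyset$ and $|\sigma|\ge2$. The chords of $\sigma$ lie along the two gaps of the octagon. There is at most one along each, as consecutive chords along one gap would belong to parallel arcs. So $|\sigma|=2$, and $\plex{\CC\EE(P)}$ is homotopy equivalent to a wedge of circles. It is not contractible, so $H_1\ne0$.
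\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sum}]
Among the reductions $S'$ that meet the faces in normal arcs and satisfy \eqref{e:budget}, choose one with $\chi(S')$ least. Slide each tube into an adjacent tetrahedron $\Delta$. If one of them joined different components of $S'\cap\Delta$, we could add it to $S'$ and keep \eqref{e:budget}, by Lemma \ref{l:raise}. So none does. Each $S'\cap\Delta$ consists of disks tubed along gaps, so by Lemma \ref{l:tubes}(3) all the tubes can be exchanged for trivial handles. If $H$ has no trivial handle, we are done.

Otherwise $M$ is closed and $S'$ is connected. Suppose there is a handle left to add. Two edges of one face cannot both have degree one, so $S'$ meets an edge $e$ of degree at least two. Let $V$ be a small normal sphere linking an endpoint of $e$. At least two different triangles of $V$ surround that end of $e$. For if a single triangle had all the corners there, its three sides would be paired among themselves.

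Adding $V$ to $S'$ changes no local complex. Join $V$ to $S'$ by two tubes along the gap of $e$ between them, starting from two different triangles. By Lemma \ref{l:raise} this raises the sum of the local indices by at most two. The first tube leaves a surface isotopic to $S'$, and the second is a trivial handle. We have found a reduction that satisfies \eqref{e:budget} with smaller Euler characteristic, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bdy}]
We follow \cite[Section 3]{BaI}. Let $m=\ind\plex{\CC(H)}\le n$. If $H$ has index at most $m$, apply Theorem \ref{t:main}. If not, Lemma \ref{l:filter}(2) gives a nonempty set $\tau$ of disjoint $\bdy$-compressions with $\ind\plex{\CC(H/\tau)}\le m$. Discard the disk components of $H/\tau$. By Lemma \ref{l:cone}(1) the remaining boundary is essential, so no remaining component lies in a ball, and we may repeat. The process ends because cutting along essential arcs lowers the sum of the squares of the first Betti numbers of the components.
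\end{proof}

The first example below completes the proof of Theorem \ref{t:main}. The surfaces are those of Lee \cite{Le}, who proved that they are topologically minimal.

\begin{exa}
Let $Q$ be a closed orientable surface of genus $h\ge1$ and let $M=Q\times I$. Form $H_n$ from $n+1$ level copies of $Q$ by joining consecutive copies with vertical tubes over disjoint disks $\delta_1,\dots,\delta_n$. Its genus is $(n+1)h$.

The meridians $\mu_i$ of the tubes span a maximal simplex of $\plex{\CC(H_n)}$. Indeed, another vertex disjoint from them would encircle the two feet on one level. Its disk could be taken to miss the meridian disks, and so to lie in an adjacent region $(Q-\delta_i)\times I$, where the loop is not null-homotopic. Now choose disjoint parallel nonseparating loops $\lambda_i\subset Q$, each crossing $\delta_i$ once and missing the other disks. Let $\eta_i$ be the boundary of the vertical disk $(\lambda_i-\delta_i)\times I$ in the $i$th region. It is nonseparating, so it differs from every $\mu_j$, and it misses $\mu_j$ and $\eta_j$ for $j\ne i$. The join of the pairs $\{\mu_i,\eta_i\}$ is thus an $(n-1)$-cycle that covers a maximal simplex once. So $H_n$ has index at most $n$.

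Take a simplicial triangulation of $Q$, and let $\TT$ divide each prism into three tetrahedra, with no new vertices. Every interior face has exactly one edge in $\bdy M$. A closed surface meeting the faces in normal arcs therefore meets all interior edges the same number of times, say $k$. If it is almost normal of order $r$, it consists of $k$ level copies of $Q$ with $e$ tubes and $g$ trivial handles, where $e+2g=r$. If it is connected then $k\le e+1$, and its genus is
\[k(h-1)+e+1+g\le(e+1)h+g\le(r+1)h.\]
So every almost normal position of $H_n$ has order at least $n$. By the upper bound already proved, the index of $H_n$ is exactly $n$.
\end{exa}

\begin{exa}\label{e:slopes}
Let $\bdy M$ be a torus containing just one vertex of $\TT$. For any slope, join two nested $\bdy$-parallel annuli of that slope by a vertical tube. The result compresses into the region between the annuli. Since the annuli are incompressible, the meridian of the tube is an isolated vertex of $\plex{\CC(H)}$. So $H$ is strongly irreducible. However, in such a triangulation only finitely many slopes bound normal or almost normal surfaces, by a theorem of Jaco and Sedgwick \cite[Section 3]{JS}. Thus a hypothesis on $\plex{\CC(H)}$ alone cannot give the conclusion of Theorem \ref{t:main}.
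\end{exa}

\end{document}
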